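# Switching particle statistics in place and in nearly logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that bosonic or fermionic statistics can be imposed on $N$ simulated particles, and switched, exactly and without work qubits. For $M\ge N$ modes, we construct a unitary circuit that acts only on the particle registers and one statistics qubit. It turns any superposition of sorted mode lists into the corresponding bosonic or fermionic wave function, with $O(N\log N\log M)$ gates and depth $O(\log N\log\log M)$. Previous circuits of polylogarithmic depth use of order $N\log N$ ancillas, and for general bosonic states their depth is cubic in $\log N$. Our circuit gives an embedding quantum simulator with one ancilla and no exponential sampling cost. It also gives a deterministic switch that converts an unknown bosonic state into a fermionic one, and back, during an evolution.

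## I. Introduction

Exchanging two identical particles leaves a bosonic wave function unchanged and reverses the sign of a fermionic one. In a first-quantized simulation the registers are distinguishable, so this symmetry has to be written into the state. It can therefore also be rewritten. How much memory and time does that take, beyond the registers that hold the particles?

Cheng *et al.* [1] proposed a statistics switch based on an embedding quantum simulator [2]. They store all permutations of the particles in an enlarged spinor, using $O(N^2)$ controlled register swaps and $\kappa\ge\log_2N!$ ancillas. As they point out, the second moments of the measured observables then grow by a factor of order $2^\kappa$.

That factor disappears if the permutation record is erased coherently, as in the sorting algorithms of Abrams and Lloyd [3] and Berry *et al.* [4]. The latter has nearly logarithmic depth, but it involves postselection and excludes multiply occupied modes. Liu, Childs and Gottesman [5] treated such modes, in nearly logarithmic depth for one classical list and in depth $\tilde O(\log^3N)$ for superpositions. Both works use of order $N\log N$ ancillas, which is comparable to the whole system when $M$ is polynomial in $N$. Particle-by-particle methods [6,7] need a quadratic number of gates, and Schur-transform methods [8] address more general statistics. For symmetric states of qubits, Huang *et al.* [9] recently prepared Dicke states in logarithmic depth without ancillas.

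In this work, we remove all work qubits while attaining the gate count and depth of Ref. [4], exactly and for arbitrary bosonic inputs. The table compares the resources, with $m=\log_2M$.

| Method | Multiple occupation | Gates | Depth | Work qubits | Outcome |
|---|---|---|---|---|---|
| Ref. [4] | no | $O(Nm\log N)$ | $O(\log N\log m)$ | $O(N\log N)$ | heralded |
| Ref. [5], superpositions | yes | $\tilde O(Nm)$ | $\tilde O(\log^3N)$ | $O(N\log N)$ | exact |
| Ref. [7], known modes | yes | $O(N^2(m+\log^2N))$ | | $O(N+m)$ | exact |
| This work | yes | $O(Nm\log N)$ | $O(\log N\log m)$ | $0$ | exact |

Several ingredients have precedents. Freeing work space by compressing symmetric blocks appears in Ref. [9], and recursive hypergeometric splitting in Ref. [10]. The treatment of repeated modes through a stabilizer subgroup is from Ref. [5]. We also use a discrete form of Rényi's representation of order statistics [11] and quantum rejection sampling [12]. The new step is an exact split of $n$ sorted particles into polynomially smaller blocks, in nearly logarithmic depth, that fits inside the redundancy of the sorted list.

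## II. Theoretical Frame

Each particle occupies a register of $m$ qubits, with $M=2^m\ge N$. A list $x$ is *sorted* if $x_1\le\dots\le x_N$, and its *runs* are its maximal intervals of equal entries. Let $\mathcal O(x)$ be the set of its distinct rearrangements, and let $\mathrm{inv}(w)$ count the pairs $i<j$ with $w_i>w_j$. For $s\in\{0,1\}$, define

$$
|x\rangle_s=\frac1{\sqrt{|\mathcal O(x)|}}\sum_{w\in\mathcal O(x)}(-1)^{s\,\mathrm{inv}(w)}|w\rangle . \tag{1}
$$

The states $|x\rangle_0$ form the bosonic occupation basis. For strictly increasing $x$, the states $|x\rangle_1$ are the Slater determinants. We allow arbitrary one- and two-qubit gates between any qubits. Logarithms have base two, and $\log m$ is understood to be at least one.

**Theorem.** *For all $N\ge2$ and $2^m\ge N$, there is a unitary circuit $U$ on exactly $Nm+1$ qubits, with $O(Nm\log N)$ gates and depth $O(\log N\log m)$, such that*

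$$
U|s\rangle|x\rangle=|s\rangle|x\rangle_s\qquad\text{for every sorted }x\text{ and }s\in\{0,1\}. \tag{2}
$$

We use the following known results.

1. With $O(k)$ gates, depth $O(\log k)$ and no ancilla, one can fan out a control to $k$ CNOT or Toffoli gates, or add the outcome of comparing two $k$-bit registers to any qubit. Controlled register swaps thus have the same cost. So does an increment, given one borrowed qubit in an arbitrary state [13].
2. Two $k$-bit numbers can be added with $O(k)$ gates and work qubits in depth $O(\log k)$ [14]. The prefix sums of $k$ numbers take $O(k)$ additions in $O(\log k)$ layers [15].
3. There are sorting networks on $k$ items with $O(\log k)$ layers [16].
4. Suppose a circuit prepares a state, depending on a control register, on the branch where all its work qubits read zero. If this branch has the same probability $p=\Omega(1)$ for all control values, then $O(1)$ rounds of amplitude amplification prepare the state exactly [17].

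We begin with two particles. Let $T$ swap the registers, and let $Q=\Pi_<-\Pi_>$, where $\Pi_<$ and $\Pi_>$ project onto $w_1<w_2$ and $w_1>w_2$. For $x_1<x_2$,

$$
e^{\theta TQ}|x_1,x_2\rangle=\cos\theta\,|x_1,x_2\rangle+\sin\theta\,|x_2,x_1\rangle ,
$$

while equal entries are left alone. Thus $\theta=\pi/4$ symmetrizes the pair. Let $X$ and $Z$ be Pauli operators of a borrowed qubit. Since $T^2=1$ and $TQ=-QT$,

$$
e^{\theta TQ}=e^{i\pi ZT/4}\,e^{-i\theta ZQ}\,e^{-i\pi ZT/4}. \tag{3}
$$

The left side does not involve the borrowed qubit, so its state is irrelevant. Controlled swaps conjugate $X$ into $XT$, which gives the outer factors up to Hadamard gates. For the middle factor we use the identity [18]

$$
e^{i\theta Zfg}=e^{i\theta Zg/2}\,X^f\,e^{-i\theta Zg/2}\,X^f , \tag{4}
$$

valid for Boolean functions $f,g$ of the registers. If $f$ is a comparison or an equality test, then $X^f$ costs at most two comparators. Starting from $g=1$, Eq. (4) therefore gives $e^{i\theta Z\Pi}$ for any conjunction $\Pi$ of boundedly many such tests.

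The same method handles any bounded number of particles. An *order type* specifies which of $<,=,>$ holds for each pair of registers, and its projector is such a conjunction. For each pattern of multiplicities, choose a spanning tree of its order types, rooted at the sorted type, whose edges are transpositions. Equation (3) rotates along an edge when $T$ is its transposition and $Q$ is the difference of its two projectors. Going outward from the root, these rotations distribute the amplitude uniformly.

To insert the sign in Eq. (1), add $\mathrm{inv}(w)\bmod2$ to the borrowed qubit, apply a controlled-$Z$ between it and $s$, and repeat both operations. A bounded block thus costs $O(m)$ gates and depth $O(\log m)$. If $N$ itself is bounded, we borrow $s$ for the rotations and obtain the sign by adding the parity to $s$ between two Hadamard gates. This proves the theorem for bounded $N$.

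## III. Extension to $N$ Particles

### A. Recursion and storage

Consider a sorted block $x$ of $n\le N$ particles. Fix a large constant $K$, chosen below, and cut the positions into $K$ consecutive *windows* with sizes $b_1\ge\dots\ge b_K\ge b_1-1$. Cut each window into $\lceil n^{1/20}\rceil$ nearly equal *children*. There are $r=K\lceil n^{1/20}\rceil$ children, and for large $n$ their sizes satisfy

$$
n^{3/4}\le n_\lambda\le n^{19/20}.
$$

A *label array* $z$ assigns a child to each particle. We require that label $\lambda$ occur $n_\lambda$ times and that $z$ be nondecreasing along each run. Let $y^\lambda$ be the sorted list of entries with label $\lambda$, and let $y$ be the concatenation $y^1\cdots y^r$. If run $v$ has length $\ell_v$ and contains $k_{v\lambda}$ labels $\lambda$, grouping the terms of Eq. (1) by the contents of the children gives

$$
|x\rangle_s=\sum_z\alpha(z)(-1)^{s\,\mathrm{inv}(y)}\,|y^1\rangle_s\cdots|y^r\rangle_s,\qquad
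\alpha(z)=\sqrt{\frac{\prod_v\ell_v!\,\prod_\lambda n_\lambda!}{n!\,\prod_{v,\lambda}k_{v\lambda}!}} . \tag{5}
$$

We shall implement this split and then treat the children in parallel.

The work space comes from the ordering. Call the leading $t(n)=\lfloor\frac12\log n\rfloor$ bits of a register its *head*, and the rest its *tail*. The head qubits of the block form $t(n)$ columns of height $n$. Since the heads are sorted, their histogram determines them, and it takes only $O(\sqrt n\log n)$ bits. In the *packed form* of a block, the tails stay in place, the first column holds this histogram, and the other head columns are zero.

Columns $2,\dots,\lfloor\frac14\log n\rfloor$ are zero both when the block is packed and when its children are packed. For large $n$ they supply at least $\frac15n\log n$ clean qubits. Half of these suffice to store $z$.

We call a circuit *cheap* if it has

- $O_K(nm\log n)$ gates,
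- depth $O_K(\log n\log m)$,
- at most $C(n/K)\log n+O_K(n)$ work qubits, returned to zero, with $C$ independent of $K$.

We will exhibit the split as $O_K(1)$ cheap circuits with a common $C$. Taking $K\ge20C$, and then $n\ge n_0$ for a large constant $n_0$, makes them fit in the other half of the clean qubits.

### B. Arrays in small space

A *word* has $O(\log n)$ bits. An array of $n$ words is *accessible* if a cheap circuit can add any one window of it, bitwise, to a register while leaving everything else unchanged. Stored arrays and fixed arrays are accessible, and shorter arrays are padded with zeros. The *stable rank* of an entry is its position after sorting, with ties broken by position.

**Lemma 1.**

*(a) If $u,v,w$ are accessible, so is the array $\big(\sum_{j:\,v_j\le u_i}w_j\big)_i$, and likewise with strict inequality.*

*(b) If the tails of a list are in place and its heads are accessible, then its stable ranks and the results of comparing adjacent entries are accessible.*

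*(c) Let $\pi$ be an accessible permutation, computed from qubits that are not moved. Moving $n$ records of $O(m)$ qubits according to $\pi$ is cheap, and so is computing the parity of $\pi$.*

*Proof.* (a) Fix an output window $I$ and go through the $K$ windows $I'$. Load $u$ on $I$ with weight zero, and $v$ on $I'$ with weight $w$. Sort the union, using a tag bit to resolve ties and recording all comparator outcomes. Take prefix sums of the weights, return them to their original places by reversing the recorded swaps, and add those in $I$ to accumulators. Uncompute before treating the next $I'$. Finally, copy the accumulators and uncompute them.

Only $O(n/K)$ words and $O((n/K)\log n)$ outcomes are present at a time. The gate and depth bounds follow from facts 1–3 and $\log n\le m$.

(b) For the ranks, proceed as in (a) with the key (head, tail, position) and unit weights on $I'$. If $I=I'$, sort that window alone. The tails take part in the sort where they are stored and are restored afterwards. They are never copied, and comparing them needs no work qubits. Adjacent entries are compared directly, in two rounds.

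(c) Use insertion sort on windows, with the destinations as keys. Once windows $1,\dots,c$ are sorted, sort the pairs $(c,c+1),(c-1,c),\dots,(1,2)$ in turn. Window sizes are nonincreasing, so after the pair $(j,j+1)$ the windows $j,\dots,c+1$ are sorted together.

Every intermediate key array is thus obtained from $\pi$ by sorting a prefix and then an interval. It is accessible by a number of nested uses of (a) that is independent of $K$. At each of the $O(K^2)$ steps, load the keys of two windows and sort them together with the records. Then undo the sort on the keys alone, which erases the outcomes, and unload the keys. The parity of $\pi$ is the parity of all these outcomes, and it can be accumulated without moving any record. ∎

Part (a), together with entrywise addition, comparison and bit manipulation, gives prefix sums, counts, stable ranks and table lookups. It therefore also gives sorting, inversion and composition of permutations, histograms, and the expansion of a histogram into a sorted list. We call these *array operations*. Below they are nested only to a depth independent of $K$, so $C$ remains an absolute constant.

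If two arrays of $O(n/K)$ words determine each other by array operations, we can replace one by the other: compute the second, then erase the first [19].

### C. Symmetrization inside a window

A *coin of amplitude* $a$ is a fresh qubit rotated to $a|0\rangle+\sqrt{1-a^2}|1\rangle$. To *reject* a branch is to set a fresh flag qubit on it. An attempt succeeds when all coins, flags and other work qubits read zero.

**Lemma 2.** *Let $k\le\lceil n/K\rceil$ words be divided into segments by stored marker bits, and be sorted within each segment. The isometry $S$ that replaces each segment by the normalized uniform superposition of its rearrangements is cheap.*

*Proof.* Let $G$ be the group of permutations that preserve each segment, and $G'$ the subgroup that also preserves each run within a segment. Every element of $G$ factors uniquely as $hh'$, where $h'\in G'$ and $h$ is increasing on each run. The representatives $h$ correspond bijectively to the rearrangements, and a stable sort recovers $h$ and the sorted list from a rearrangement.

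We therefore prepare the uniform superposition on $G$, factor it, unprepare the uniform superposition on $G'$, and replace the list and $h$ by the rearrangement. The conversions are array operations. Both groups are specified by marker bits, so it remains to prepare the uniform superposition on $G$ from its markers.

Put $q=1-n^{-3}$, and let $B$ be a power of two with $2n^5\le B<4n^5$. For $0<p<1$, the state

$$
|\gamma_p\rangle=\sqrt{\frac{1-p}{1-p^B}}\sum_{g=0}^{B-1}p^{g/2}|g\rangle \tag{6}
$$

is a product over the binary digits of $g$. Give every position a key in the state $|\gamma_q\rangle$. In a segment of length $\ell$, sort the keys stably as $u_1\ge\dots\ge u_\ell$. Replace them by the sorting permutation and the gaps $g_j=u_j-u_{j+1}$, with $u_{\ell+1}=0$. Reject if $g_j=0$ for some $j<\ell$.

Every permutation is compatible with every surviving gap vector, and the amplitude depends only on $\sum_ju_j=\sum_jjg_j$. Now apply to each $g_j$ the inverse of the preparation of $|\gamma_{q^j}\rangle$. When all gap registers read zero, the segment holds its normalized uniform superposition of permutations, with amplitude

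$$
\omega_\ell=\sqrt{\ell!}\sum_g\prod_{j=1}^{\ell}\sqrt{\frac{(1-q)(1-q^j)}{(1-q^B)(1-q^{jB})}}\;q^{jg_j}
\;\ge\;\sum_g\prod_{j=1}^{\ell}(1-q^j)\,q^{jg_j}. \tag{7}
$$

The sums run over nonnegative gaps with $g_j\ge1$ for $j<\ell$ and $\sum_jg_j<B$. The inequality uses $j(1-q)\ge1-q^j$.

The right side is the probability that independent geometric variables satisfy these constraints. The union bound and Markov's inequality give

$$
1\ge\omega_\ell\ge1-\frac{\ell^2}{2n^3}-\frac{\ell n^3}{B}\ge1-\frac1n .
$$

At the $j$th position of each segment, add a coin of amplitude $(1-1/n)\,\omega_{j-1}/\omega_j\le1$, where $\omega_0=1$. The product telescopes, so the total success amplitude becomes $(1-1/n)^k\ge1/4$ for every choice of markers. Fact 4 makes the preparation exact.

We must still implement the rotations that depend on the offset $j$, which is itself quantum data. Pad each segment to the next power of two, $2^d$, and move the gap words to an array of $2k$ cells in order of decreasing $d$. Each segment then starts at a multiple of its padded length. Cell $i$, counted from zero, consequently has offset $j=(i\bmod2^d)+1$.

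Each occupied cell receives a one-hot encoding of $d$, which is erased afterwards. It needs one controlled rotation of fixed angle for each value of $d$ and each of its $O(\log n)$ gap and coin qubits. These $O(\log^2n)$ gates fit in $O(\log n)$ layers. The whole circuit uses $O(k\log n)$ work qubits and is cheap. ∎

### D. Distributing the labels among windows

Lemma 2 can treat only one window at a time. The correlations between windows are carried by a table of constant dimensions.

**Lemma 3.** *Let $L=2K$, and let $a_1,\dots,a_L\ge0$ be stored integers with sum $n$. A cheap circuit prepares*

$$
\sum_J\sqrt{\frac{\prod_ia_i!\,\prod_cb_c!}{n!\,\prod_{i,c}J_{ic}!}}\;|J\rangle , \tag{8}
$$

*where $J$ ranges over nonnegative integer tables with row sums $a_i$ and column sums $b_c$.*

*Proof.* We need two kinds of rotations.

First, a qubit can be rotated by an arbitrary function of a stored integer in $[0,V]$, with $O(V)$ gates and work qubits and depth $O(\log V)$. Encode the integer in one-hot form by a binary tree, fan out the qubit in the eigenbasis of the rotation, apply controlled phases, and uncompute.

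Second, for $1\le\nu\le n$ and $0\le j\le n$, define

$$
P(\nu,j)=\frac{\nu^{\,j-\nu}\,\nu!}{j!}=\prod_{\substack{i\ge1\\ \min(\nu,j)\le i<\max(\nu,j)}}\Big(\frac i{i+1}\Big)^{|j-i|}. \tag{9}
$$

For $j\ge\nu$, the identity follows by telescoping each factor of $\prod_{u=\nu+1}^j\nu/u$. For $j<\nu$, do the same with $\prod_{u=j+1}^\nu u/\nu$.

The exponents in Eq. (9) form an accessible array. Let digit $\tau$ of the $i$th exponent control a coin of amplitude $[i/(i+1)]^{2^{\tau-1}}$. Treat one window at a time, record the OR of its coins in a fresh flag, and reuse the coins, which are zero on the successful branch. This cheap circuit multiplies the success amplitude by exactly $\sqrt{P(\nu,j)}$.

*One entry.* Given $\sigma\ge2$, put $\mu=\sigma^2$, $\nu_\pm=\mu\pm\sigma$, $p_+=\sigma/(\sigma+1)$ and $p_-=(\sigma-1)/\sigma$. From the definition of $P$,

$$
p_\pm^{\,g}\,P(\nu_\pm,\mu\pm g)=P(\nu_\pm,\mu)\,P(\mu,\mu\pm g),\qquad P(\nu_\pm,\mu)\ge p_\pm^{\,\sigma}\ge\tfrac14 . \tag{10}
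$$

Prepare a uniform sign and a register $g$ in $|\gamma_{p_\pm}\rangle$. We will have $\sigma=O(\sqrt n)$, so the $O(\log n)$ rotations this requires can run in parallel within $O(n)$ work qubits. Put $j=\mu\pm g$, and reject both $j\notin[0,n]$ and the duplicate $(-,0)$. Multiply the amplitude by $\sqrt{P(\nu_\pm,j)}$.

By Eq. (10), the squared amplitude is $P(\mu,j)$ times a factor that depends only on $\sigma$ and the sign. This factor is at least $1/[8(\sigma+1)]\ge1/(12\sigma)$, and one more coin lowers it to $1/(12\sigma)$. Replacing $(\pm,g)$ by $j$ leaves each $j\in[0,n]$ with squared amplitude $P(\mu,j)/(12\sigma)$.

*The table.* Reorder the rows temporarily so that $a_L$ is largest. Let $\sigma_i$ be the least integer $\sigma\ge2$ with $K\sigma^2\ge a_i$, and put $\mu_i=\sigma_i^2$. Generate the entries with $i<L$ and $c<K$ as above. Compute the others from the row and column sums, and reject if any is negative. For each computed entry, multiply the amplitude by $\sqrt{P(\mu_i,J_{ic})}$. A table now has squared amplitude

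$$
\prod_{i<L}(12\sigma_i)^{1-K}\prod_{i,c}P(\mu_i,J_{ic}).
$$

For a row with sum $a$ and parameter $\mu=\sigma^2$, direct substitution gives

$$
\prod_cP(\mu,J_c)=F(a)\,\frac{K^{-a}\,a!}{\prod_cJ_c!},\qquad
F(a)=P(K\mu,a)\,\frac{K^{K\mu}(\mu!)^K}{(K\mu)!}. \tag{11}
$$

If $\sigma\ge3$, then $K(\sigma-1)^2<a\le K\mu$, and hence

$$
1\ge P(K\mu,a)\ge\Big(\frac a{K\mu}\Big)^{K\mu-a}\ge\Big(1-\frac1\sigma\Big)^{4K\sigma}\ge4^{-4K}.
$$

The case $\sigma=2$ involves only finitely many positive values. Stirling's formula therefore gives $F(a)=\Theta_K(\sigma^{K-1})$.

Also $\sigma_L=\Theta_K(\sqrt n)$, because $a_L\ge n/L$. One coin per row, depending on $a_i$, thus lowers $(12\sigma_i)^{1-K}F(a_i)$ to a fixed constant $\epsilon=\epsilon(K)>0$ for $i<L$, and lowers $F(a_L)$ to $\epsilon n^{(K-1)/2}$.

The successful branch is now proportional to Eq. (8). Counting strings with $b_c$ letters $c$ gives $\sum_J\prod_ia_i!/\prod_{i,c}J_{ic}!=n!/\prod_cb_c!$. The success probability is therefore

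$$
\epsilon^L\,n^{(K-1)/2}\,K^{-n}\frac{n!}{\prod_cb_c!}=\Theta_K(1),
$$

by Stirling's formula again. It does not depend on the $a_i$, so fact 4 applies. ∎

### E. The label state

**Lemma 4.** *Given a packed block $x$, a cheap circuit prepares $\sum_z\alpha(z)|z\rangle$ in the label register.*

*Proof.* Compute the $n$ bits that mark the run boundaries, using Lemma 1(b). Divide the positions into *pieces* as follows. Each run that meets more than one window is a piece. Within each window, the remaining runs together form one *short* piece. There are fewer than $L=2K$ pieces. Compute their lengths $a_i$ from left to right, padding with zeros, and prepare the state (8).

Initialize the labels to the fixed array $z^0$ that names the child containing each position. Call the labels that occur in window $c$ of $z^0$ the *group* $c$.

In each window $c$, apply $S$ with the whole window as one segment. The result is symmetric within any subdivision, so it lies in the range of $S$ for segments of lengths $J_{1c},\dots,J_{Lc}$. Apply that inverse. If segment $i$ receives $k_{i\lambda}$ labels $\lambda$, the squared amplitude is multiplied by

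$$
\frac{\prod_{\lambda\in\text{group }c}n_\lambda!}{b_c!}\;\prod_i\frac{J_{ic}!}{\prod_{\lambda\in\text{group }c}k_{i\lambda}!}.
$$

Next use Lemma 1(c) to arrange the segments in lexicographic order of $(i,c)$. This permutation depends only on $J$. Piece $i$ now carries a sorted list of labels, of which $J_{ic}$ belong to group $c$. We can therefore erase $J$ by counting. Together with Eq. (8), the squared amplitude is

$$
\frac{\prod_ia_i!\,\prod_\lambda n_\lambda!}{n!\,\prod_{i,\lambda}k_{i\lambda}!}. \tag{12}
$$

Each short piece lies within a window. Apply $S$ to it, treating all other positions as singleton segments, and then apply the inverse of $S$ with its runs as segments. This replaces its factor $a_i!/\prod_\lambda k_{i\lambda}!$ in Eq. (12) by $\prod_v(\ell_v!/\prod_\lambda k_{v\lambda}!)$, taken over its runs. The other pieces are single runs and already have this form.

All amplitudes are positive, so they equal $\alpha(z)$. Finally, erase the $a_i$ and the run markers. ∎

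### F. The complete circuit

A packed block is split in six steps.

1. Prepare the labels by Lemma 4.
2. Let $\pi$ be the array of stable ranks of $z$. Compute its parity, apply a controlled-$Z$ with $s$, and uncompute. Labels are nondecreasing along runs, so $\pi$ keeps equal particles in order and $\mathrm{inv}(\pi)=\mathrm{inv}(y)$. This is the sign in Eq. (5).
3. For each $\lambda$, compute the histogram of the $t(n)$-bit heads of the particles labelled $\lambda$. These *fine histograms* occupy $O(r\sqrt n\log n)=o(n)$ qubits. Their sum is the histogram in the first column, which we erase.
4. Move the tails according to $\pi$, using Lemma 1(c). The block now represents $y$, whose heads are accessible from the fine histograms.
5. By Lemma 1(b), the stable ranks $\rho$ of $y$ are accessible. Since equal particles kept their order, $\rho=\pi^{-1}$ and $z_{\rho(i)}=z^0_i$. Use this relation to erase $z$.
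6. In each child, write head bits $t(n_\lambda)+1,\dots,t(n)$ back into their columns, which are zero and lie outside the work space. Write the histogram of its shorter heads into its first column. These data determine the fine histograms, which we erase.

Every step is cheap, and no garbage remains. The children are packed and carry the amplitudes of Eq. (5).

For $N\ge n_0$, we split recursively until all blocks have fewer than $n_0$ particles. These *leaves* have at least $n_0^{3/4}$ particles, so their packed form is defined once $n_0$ is large enough.

The input must first be packed, without clean qubits. On a leaf, packing is an injective map on boundedly many head qubits. It extends to a unitary and so takes $O(1)$ gates [18]. We then ascend the recursion tree. When the children of a sorted block are packed, its work space is clean. Reversing step 6, and then step 3 with $z=z^0$, packs the block.

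The circuit $U$ packs the whole list, performs the splits level by level, unpacks the leaves, and treats them as in Sec. II. Each leaf borrows a qubit from the next one in cyclic order, so three rounds suffice. Induction on Eq. (5) proves Eq. (2).

Blocks at level $i$ have at most $N^{(19/20)^i}$ particles and use disjoint qubits. That level therefore costs $O((19/20)^iNm\log N)$ gates and depth $O((19/20)^i\log N\log m)$. The controlled-$Z$ gates that share $s$ add depth $O(\log N)$ at each of the $O(\log\log N)$ levels. The leaves cost $O(Nm)$ gates and depth $O(\log(Nm))$. Summing the geometric series and using $\log N\le m$ proves the theorem. ∎

For $N\ge n_0$, the qubit $s$ enters only through controlled-$Z$ gates. It can be deleted when the statistics is fixed, which leaves exactly $Nm$ qubits.

The depth is optimal up to the factor $\log m$, and the gate count up to the factor $\log N$, even among circuits with ancillas. For the depth, consider the sorted lists with $k$ entries $M/2$ and all others zero. Consecutive values of $k$ differ in one input qubit, and a given leading bit of $|x\rangle_0$ equals one with probability $k/N$. Its light cone must therefore contain $N$ qubits, which forces depth at least $\log N$. For the gate count, a list containing both $0$ and $M-1$ produces a state in which every register qubit is entangled. This requires at least $Nm/2$ gates.

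## IV. Particle Statistics Switch Cases

### A. Embedding with one ancilla

Let $V$ map the first $N$ modes to the desired orthonormal orbitals. Applying $U$ and then $V^{\otimes N}$ to $|+\rangle|0,1,\dots,N-1\rangle$ gives

$$
|\Psi\rangle=\frac{|0\rangle|\psi_b\rangle+|1\rangle|\psi_f\rangle}{\sqrt2}, \tag{13}
$$

where $\psi_b$ and $\psi_f$ are the symmetrized and antisymmetrized orbital products. As in Ref. [1], a permutation-invariant Hamiltonian $H$ is embedded as $\mathbb 1\otimes H$, and both wave functions evolve in parallel. A $\sigma_x$ gate on the ancilla exchanges their roles at any time. For an observable $A$,

$$
\langle(\mathbb 1\pm\sigma_z)\otimes A\rangle=\langle A\rangle_{b,f},\qquad
\langle(\sigma_x+i\sigma_y)\otimes A\rangle=\langle\psi_b|A|\psi_f\rangle .
$$

The second moment of the first observable is $2\langle A^2\rangle_{b,f}$. The factor $2^\kappa\ge N!$ of Ref. [1] is thus replaced by $2$. A controlled version of Ref. [4] would also prepare Eq. (13), but here a single ancilla suffices throughout the preparation.

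### B. Hard-core bosons and fermions

The embedding above selects between two separate evolutions. Because $U$ is unitary and leaves no record, we can also convert the current state itself. For strictly increasing lists and arbitrary unknown coefficients,

$$
U\sigma_xU^\dagger\;|s\rangle\sum_xc_x|x\rangle_s=|1-s\rangle\sum_xc_x|x\rangle_{1-s}.
$$

This is Girardeau's Bose–Fermi map [20]. The subsequent evolution starts from the converted state, so the outcome depends on when the switches were applied.

### C. Bose-Hubbard/Fermi-Hubbard switch

Multiply occupied modes can be included through the standard bijection $x\mapsto x+\delta$, with $\delta=(0,1,\dots,N-1)$. It maps sorted lists over $M-N+1$ modes onto strictly increasing lists over $M$ modes. Let $D$ add $\delta$ when $s=0$ and subtract it when $s=1$, modulo $M$. Then $W=U\sigma_xDU^\dagger$ satisfies

$$
W|0\rangle|x\rangle_0=|1\rangle|x+\delta\rangle_1,\qquad W|1\rangle|x+\delta\rangle_1=|0\rangle|x\rangle_0 . \tag{14}
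$$

Each addition consists of $O(\log N)$ increments on leading parts of a register, with a qubit borrowed from a neighbor. Subtraction is addition conjugated by NOT gates, which we control on $s$. By fact 1, $W$ obeys the same bounds as $U$ and uses no work qubits. It is a deterministic switch between the entire bosonic space on $M-N+1$ modes and the entire fermionic space on $M$ modes.

For two bosons on two sites, it maps

$$
c_1|00\rangle+c_2\frac{|01\rangle+|10\rangle}{\sqrt2}+c_3|11\rangle
$$

to the three-site fermionic state

$$
c_1\frac{|01\rangle-|10\rangle}{\sqrt2}+c_2\frac{|02\rangle-|20\rangle}{\sqrt2}+c_3\frac{|12\rangle-|21\rangle}{\sqrt2}.
$$

Bose-Hubbard and Fermi-Hubbard evolutions can therefore be alternated any number of times without postselection.

## V. Conclusions

We have shown that exchange symmetry can be created and switched exactly inside the particle registers, with nearly linear gate count and nearly logarithmic depth. For $M\ge N$, this removes the $O(N\log N)$ ancillas of the fastest previous methods. It also reduces the depth for general bosonic states from cubic to nearly linear in $\log N$. For bosons with $M<N$, padding the registers gives depth $O(\log N\log\log N)$ with $O(N\log N)$ ancillas, which still improves the depth of Ref. [5].

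The result is asymptotic. It assumes continuous rotations and all-to-all connectivity, and its constants, which stem from the sorting network and the choice of $K$, are very large. Finding practical constants, and removing the remaining factor $\log\log M$ from the depth, are open problems.
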